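\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\refsto}{\sqsubseteq}
\newcommand{\ch}{\sqcap}
\newcommand{\Ch}{\bigsqcap}
\newcommand{\wc}{\Cap}
\newcommand{\Seq}{\mathbin{;}}
\newcommand{\Par}{\mathop{\big\Vert}\nolimits}
\newcommand{\Nil}{\mathbf{nil}}
\newcommand{\Skip}{\mathbf{skip}}
\newcommand{\Chaos}{\mathbf{chaos}}
\newcommand{\Term}{\mathbf{term}}
\newcommand{\Rely}{\mathop{\mathbf{rely}}}
\newcommand{\Guar}{\mathop{\mathbf{guar}}}
\newcommand{\Chk}{\mathop{\mathbf{check}}}
\newcommand{\Trap}{\mathop{\mathbf{trap}}}
\newcommand{\Al}{\boldsymbol{\alpha}}
\newcommand{\Pg}{\boldsymbol{\pi}}
\newcommand{\En}{\boldsymbol{\epsilon}}
\newcommand{\univ}{\mathsf{univ}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\inc}{{\circ}}
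\newcommand{\ab}{{\dagger}}
\newcommand{\ok}{{\checkmark}}

\title{Exact parallel introduction in synchronous program algebra\\
and the independence of its infinite synchronisation axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hayes, Meinicke, Winter and Colvin derived the parallel introduction law of rely/guarantee concurrency in a synchronous refinement algebra. Their law is a refinement, it applies to a class of terminating commands, and its proof uses an axiom on infinite iterations whose independence they left open. We replace the law by an equality that holds for any finite number of threads, for arbitrary commands and for arbitrary rely conditions. The equality uses the expanded form axiom of the later versions of the algebra, and we show that this axiom cannot be omitted. Without either axiom we give a necessary and sufficient condition for the original law, and we classify the maximal classes of non-aborting commands to which it applies.

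The infinite iteration axiom turns out to be equivalent to the converse of parallel introduction for possibly non-terminating specifications. We settle its status by classifying all parallel operators on the lattice of traces. The axiom is redundant for weak conjunction and independent for parallel composition. Even when it is assumed, $2^{2^{\aleph_0}}$ parallel operators remain, whereas two equations about iterations of two-step commands single out Aczel's operator.
\end{abstract}

\section{Introduction}

The aim of this paper is to find the exact form of the parallel introduction law of Jones's rely/guarantee method \cite{Jones}, and to determine which assumptions it needs. We work in the synchronous refinement algebra of Hayes, Meinicke, Winter and Colvin \cite{HMWC}. There, rely and guarantee conditions are commands that are attached to a specification by weak conjunction ($\wc$), and $c\refsto d$ means that $d$ refines $c$.

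\paragraph{Parallel introduction}
The central law of \cite{HMWC} states that
\begin{equation}\label{intro}
\Rely r\wc c\wc d~\refsto~
(\Rely(r\cup r_0)\wc\Guar r_1\wc c)\parallel(\Rely(r\cup r_1)\wc\Guar r_0\wc d),
\end{equation}
provided that both $c$ and $d$ satisfy
\begin{equation}\label{hyp}
x\wc\Term=x=x\parallel\Term .
\end{equation}
Here $\Term$ allows finitely many program steps and any environment steps. A variant for arbitrary commands, with $c\parallel d$ in place of $c\wc d$, is developed in \cite{HMM}; it too is only a refinement. The strongest equality that we know of is due to Hayes and Meinicke \cite{HM26}: if $g\subseteq r$, then
\begin{equation}\label{known}
\Rely r\wc\Guar g\wc(c\parallel d)=(\Rely r\wc\Guar g\wc c)\parallel(\Rely r\wc\Guar g\wc d).
\end{equation}
Both branches must have the same rely and the same guarantee, and those authors observe that a rely on its own does not distribute over parallel.

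\paragraph{An equality without side conditions}
Let $\Chk r$ be the command that aborts after a \emph{program} step outside $r$, just as $\Rely r$ aborts after an environment step outside $r$. Our main law is
\begin{equation}\label{main}
(\Rely r_1\wc c_1)\parallel(\Rely r_2\wc c_2)
=\Rely(r_1\cap r_2)\wc\big((\Chk r_2\wc c_1)\parallel(\Chk r_1\wc c_2)\big).
\end{equation}
It holds for all commands and relations, and extends to $n$ threads (Theorem~\ref{T-exact}). Thus the rely of a thread amounts exactly to a rely on the whole composition together with a check on each other thread. A sufficiently strong guarantee removes the check. The proof uses the axiom that every command has an expanded form \cite{MH24}, and the equality can fail without it (Theorem~\ref{T-exp}).

\paragraph{The weakest hypothesis}
Expanded forms are not needed to decide when (\ref{intro}) holds. It holds for all choices of the relations if and only if $c\wc d\refsto c\parallel d$, and there is a similar criterion for each single choice (Theorem~\ref{T-iff}). Condition (\ref{hyp}) describes one maximal class of commands that pairwise satisfy this criterion (Theorem~\ref{T-classes}). Another contains all properties of the sequence of states, including liveness properties of non-terminating programs.

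\paragraph{Infinite iterations}
For atomic steps $a$ and $b$ and a synchronous operator $\otimes$, the algebra of \cite{HMWC} has the axiom
\begin{equation}\label{Inf}\tag{Inf}
a^\infty\otimes b^\infty=(a\otimes b)^\infty .
\end{equation}
Whether it is independent of the other axioms is asked in \cite[Section~3]{HMWC}. None of the results above uses it. We show that it is precisely what makes parallel introduction an equality for non-terminating state-based specifications (Theorem~\ref{T-lossless}), and that it is independent as soon as there are two states (Theorem~\ref{T-indep}). It is nevertheless too weak to determine parallel composition on traces (Theorem~\ref{T-many}). Two instances of the same equation with two-step commands in place of $a$ and $b$ do determine it (Theorem~\ref{T-unique}).

\paragraph{Overview of paper}
Section~\ref{S-alg} recalls the algebra. Section~\ref{S-move} proves (\ref{main}), and Section~\ref{S-intro} treats parallel introduction and its converse. Section~\ref{S-traces} classifies the parallel operators on traces, and Section~\ref{S-indep} applies the classification to the axioms. Section~\ref{S-related} discusses related work. The axioms are verified for our models in Appendix~\ref{S-app}.

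\section{Synchronous Refinement Algebra}\label{S-alg}

\subsection{Commands, tests and atomic steps}\label{S-seq}

We use the notation of \cite{HMWC}. Commands form a complete distributive lattice under $\refsto$. The meet $\ch$ is non-deterministic choice, the join is $\sqcup$, the least element $\bot$ aborts and the greatest element $\top$ is infeasible. Sequential composition is associative, has identity $\Nil$ and satisfies $\bot\Seq c=\bot$. It distributes over arbitrary choices in its left operand and over non-empty choices in its right operand. Among binary operators, ``$\Seq$'' binds most tightly and $\ch$ least tightly.

Tests $t$ and atomic steps $a,b$ form Boolean sub-algebras with greatest element $\top$, least elements $\Nil$ and $\Al$, and complements $\neg t$ and $!a$, respectively. We have $\Al\sqcup\Nil=\top$, and $t\Seq a$ is a step. If $x,y$ are both tests or both steps, then $x\Seq c\sqcup y\Seq d=(x\sqcup y)\Seq(c\sqcup d)$.

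The iterations $c^\star$ and $c^\omega$ are the greatest and least fixed points of $x\mapsto\Nil\ch c\Seq x$, and $c^\infty=c^\omega\Seq\top$. Besides unfolding, we use the following standard laws \cite{Wright,HMWC}.
\begin{gather}
\Nil\ch c\Seq x\refsto x~\Rightarrow~c^\omega\refsto x,\qquad
c\Seq x\refsto x~\Rightarrow~c^\infty\refsto x,\label{induct}\\
c^\omega=c^\star\ch c^\infty,\qquad c^\star=\textstyle\Ch_{n\in\mathbb N}c^n,\label{isolate}\\
(c\ch d)^\omega=c^\omega\ch c^\star\Seq d\Seq(c\ch d)^\omega.\label{decomp}
\end{gather}

\subsection{Synchronisation}

Let $\otimes$ stand for either parallel composition $\parallel$ or weak conjunction $\wc$. Both are associative and commutative, distribute over non-empty choices, satisfy $c\otimes\bot=\bot$, and map pairs of steps to steps. Their identities on steps are $\En$ and $\Al$, and their identities on commands are $\Skip=\En^\omega$ and $\Chaos=\Al^\omega$, respectively. Weak conjunction is idempotent. The remaining axioms, apart from (\ref{Inf}), are
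\begin{align}
a\Seq c\otimes b\Seq d&=(a\otimes b)\Seq(c\otimes d),\label{step}\\
\Nil\otimes\Nil=\Nil,\qquad a\Seq c\otimes\Nil&=\top,\label{nil}\\
t\Seq c\otimes t\Seq d&=t\Seq(c\otimes d),\label{test}\\
c_0\Seq c_1\otimes d_0\Seq d_1&\refsto(c_0\otimes d_0)\Seq(c_1\otimes d_1),\label{xseq}\\
(c_0\parallel d_0)\wc(c_1\parallel d_1)&\refsto(c_0\wc c_1)\parallel(d_0\wc d_1).\label{xpar}
\end{align}
We call such a structure a \emph{core algebra}. The algebras of \cite{HMWC} are the core algebras that satisfy (\ref{Inf}). In a core algebra $a\wc b=a\sqcup b$ and $a\Seq c\otimes\top=\top$. Moreover
\begin{equation}\label{fin}
a^\star\Seq c\otimes b^\star\Seq d=(a\otimes b)^\star\Seq\big((c\otimes b^\star\Seq d)\ch(a^\star\Seq c\otimes d)\big),
\end{equation}
and the same holds with $b^\omega$ for both occurrences of $b^\star$. These facts are proved in \cite{HMWC} without (\ref{Inf}).

\begin{lemma}[infinite-sync-half]\label{L-half}
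In a core algebra, $(a\otimes b)^\infty\refsto a^\infty\otimes b^\infty$ and $(a\otimes b)^\omega\refsto a^\omega\otimes b^\omega$. Axiom {\upshape(\ref{Inf})} holds for weak conjunction.
\end{lemma}
\begin{proof}
For the refinements, unfold the iterations on the right and apply (\ref{step}), (\ref{nil}) and (\ref{induct}). Since $a\wc b$ refines both $a$ and $b$, idempotence gives
$a^\infty\wc b^\infty\refsto(a\wc b)^\infty\wc(a\wc b)^\infty=(a\wc b)^\infty$.
\end{proof}

So the laws of \cite{HMWC} about $\wc$ alone hold in every core algebra. From now on (\ref{Inf}) refers to parallel composition.

\subsection{Relies, checks and guarantees}

Until the end of Section~\ref{S-intro} we work in a core algebra with \emph{Aczel steps}. This means that program steps $\pi(g)$ and environment steps $\epsilon(r)$ form two disjoint copies of a Boolean algebra of relations, with $\cup$ corresponding to $\ch$; that every step has the form $\pi(g)\ch\epsilon(r)$; and that
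\begin{equation}\label{aczel}
(\pi(g_1)\ch\epsilon(r_1))\parallel(\pi(g_2)\ch\epsilon(r_2))
=\pi\big((g_1\cap r_2)\cup(r_1\cap g_2)\big)\ch\epsilon(r_1\cap r_2).
\end{equation}
We write $\univ$ for the universal relation and $\bar r$ for the complement of $r$, so that $\En=\epsilon(\univ)$ and $\Pg=\pi(\univ)$. Define
\begin{gather*}
\Trap b=(!b\ch b\Seq\bot)^\omega,\qquad
\Rely r=\Trap\epsilon(\bar r),\qquad
\Chk r=\Trap\pi(\bar r),\\
\Guar g=(\pi(g)\ch\En)^\omega,\qquad
\Term=\Al^\star\Seq\Skip,\qquad
T_n(b)=\Al^n\Seq b\Seq\bot .
\end{gather*}
The command $\Trap b$ is the iterated assumption of $!b$ in \cite{HMWC}, where it is shown that
\begin{equation}\label{combine}
\Trap a\wc\Trap b=\Trap(a\ch b).
\end{equation}

\begin{lemma}[trap-expand]\label{L-trap}
$\Trap b=\Chaos\ch\Ch_{n\in\mathbb N}T_n(b)$. If $g\subseteq r$, then $\Chk r\wc\Guar g=\Guar g$.
\end{lemma}
\begin{proof}
By (\ref{decomp}), $\Trap b=(!b)^\omega\ch(!b)^\star\Seq b\Seq\bot$, which refines the stated choice. Conversely, $!b\ch b\Seq\bot\refsto\Al$ gives $\Trap b\refsto\Chaos$ and $\Trap b\refsto\Al\Seq\Trap b$. Unfolding gives $\Trap b\refsto T_0(b)$, and hence $\Trap b\refsto T_n(b)$ by induction.

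For the second claim put $u=\pi(g)\ch\En$. Then $\pi(\bar r)\wc u=\top$, so $T_n(\pi(\bar r))\wc u^\omega=u^n\Seq\top$. Each such term refines $u^\omega$ and is absorbed by the term $\Chaos\wc u^\omega$.
\end{proof}

In particular $\Trap b\wc c\refsto c$ for all $c$, and $r\subseteq r'$ implies $\Rely r\refsto\Rely r'$.

\section{Moving relies out of a parallel composition}\label{S-move}

The assumption that commands are made up of atomic steps is used informally in \cite{HMWC}, and was later adopted as the \emph{expanded form} axiom \cite{MH24,HME}. Throughout this section we assume it in the following form.
\begin{equation}\label{Exp}\tag{Exp}
\text{Every command is a non-empty choice of commands of the forms $t\Seq\bot$, $t$ and $a\Seq c$.}
\end{equation}

\begin{lemma}[three-cases]\label{L-cases}
Consider an equation each side of which is a non-empty choice of terms built by $\parallel$ and $\wc$ from fixed commands, one occurrence of $c$ and one occurrence of $d$. If it holds whenever each of $c,d$ is $\bot$, $\Nil$ or of the form $a\Seq c'$, then it holds for all $c,d$.
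\end{lemma}
\begin{proof}
Both sides distribute over non-empty choices in $c$ and in $d$, so we may assume that $c$ and $d$ have the forms in (\ref{Exp}). As $\Nil=t\ch\neg t$, it suffices to prove the equation once prefixed by $t$ and once prefixed by $\neg t$. By (\ref{test}), a prefixed test can be pushed down to $c$. Thus under $t$ we may replace $t\Seq\bot$ by $\bot$ and $t$ by $\Nil$. Under $\neg t$ we may replace either by $\top=\top\Seq\Nil$, which begins with the step $\top$. The same applies to $d$.
\end{proof}

\begin{lemma}[move-trap]\label{L-move}
For every relation $s$, all $n\in\mathbb N$ and all commands $c,d$,
\begin{align*}
(T_n(\epsilon(s))\wc c)\parallel d&=\big(T_n(\epsilon(s))\wc(c\parallel d)\big)\ch\big(c\parallel(T_n(\pi(s))\wc d)\big),\\
T_n(\pi(s))\wc(c\parallel d)&=\big((T_n(\pi(s))\wc c)\parallel d\big)\ch\big(c\parallel(T_n(\pi(s))\wc d)\big).
\end{align*}
\end{lemma}
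\begin{proof}
We use induction on $n$, applying Lemma~\ref{L-cases} for each $n$. If $c$ or $d$ is $\bot$, every term is $\bot$. If neither is $\bot$ and one is $\Nil$, every term is $\top$ by (\ref{nil}), because $T_n$ begins with a step. It remains to consider $c=a\Seq c'$ and $d=b\Seq d'$.

For $n>0$, by (\ref{step}) each term equals $a\parallel b$ followed by the corresponding term for $n-1$, $c'$ and $d'$. The induction hypothesis applies. For $n=0$, each term is a step followed by $\bot$. With $a=\pi(g)\ch\epsilon(h)$ and $b=\pi(g')\ch\epsilon(h')$, equation (\ref{aczel}) gives these steps as
\begin{align*}
(\epsilon(s)\wc a)\parallel b&=\epsilon(s\cap h\cap h')\ch\pi(s\cap h\cap g'),\\
\epsilon(s)\wc(a\parallel b)&=\epsilon(s\cap h\cap h'),\\
a\parallel(\pi(s)\wc b)&=\pi(s\cap h\cap g'),\\
(\pi(s)\wc a)\parallel b&=\pi(s\cap g\cap h'),\\
\pi(s)\wc(a\parallel b)&=\pi(s\cap g\cap h')\ch\pi(s\cap h\cap g').
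\end{align*}
Both equations follow.
\end{proof}

\begin{lemma}[move-rely]\label{L-rely}
For every relation $r$ and all commands $c,d$,
\begin{align}
(\Rely r\wc c)\parallel d&=\Rely r\wc\big(c\parallel(\Chk r\wc d)\big),\label{moverely}\\
\Chk r\wc(c\parallel d)&=(\Chk r\wc c)\parallel(\Chk r\wc d).\label{movecheck}
\end{align}
\end{lemma}
\begin{proof}
Write $R=\Rely r$ and $C=\Chk r$. In Lemma~\ref{L-move} put $s=\bar r$, take the choice over all $n$, and add the alternative $c\parallel d$ to both sides. By Lemma~\ref{L-trap},
\begin{align}
(R\wc c)\parallel d&=(R\wc(c\parallel d))\ch(c\parallel(C\wc d)),\label{A}\\
C\wc(c\parallel d)&=((C\wc c)\parallel d)\ch(c\parallel(C\wc d)).\label{B}
\end{align}
Substituting $R\wc c$ for $c$ in (\ref{A}) gives $(R\wc c)\parallel d\refsto(R\wc c)\parallel(C\wc d)$. This is an equality because $C\wc d\refsto d$. Substituting $C\wc d$ for $d$ in (\ref{A}) shows that its right side is $(R\wc y)\ch y=R\wc y$, where $y=c\parallel(C\wc d)$. This proves (\ref{moverely}). For (\ref{movecheck}),
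\begin{align*}
C\wc(c\parallel d)&\refsto C\wc((C\wc c)\parallel d)&&\text{by (\ref{B}) and $C=C\wc C$}\\
&\refsto(C\wc c)\parallel(C\wc d)&&\text{by (\ref{B}) for $C\wc c$ and $d$}\\
&=C\wc((C\wc c)\parallel(C\wc d))&&\text{by (\ref{B}) for $C\wc c$ and $C\wc d$}\\
&\refsto C\wc(c\parallel d)&&\text{by monotonicity.}\qedhere
\end{align*}
\end{proof}

\begin{theorem}[exact-parallel]\label{T-exact}
Assume {\upshape(\ref{Exp})}. For all commands $c_1,\dots,c_n$ and relations $r_1,\dots,r_n$, where $n\ge2$,
\[
\Par_i(\Rely r_i\wc c_i)~=~\Rely\Big(\bigcap_i r_i\Big)\wc\Par_i\Big(\Chk\Big(\bigcap_{j\ne i}r_j\Big)\wc c_i\Big).
\]
\end{theorem}
\begin{proof}
For $j=1,\dots,n$ in turn, use (\ref{moverely}) to move $\Rely r_j$ out of the composition, taking for $d$ the composition of the other branches. Use (\ref{movecheck}) to distribute the resulting $\Chk r_j$ to each of those branches. Finally combine the relies, and the checks in each branch, by (\ref{combine}).
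\end{proof}

Call relies $r_i$ and guarantees $g_i$ \emph{compatible} if $g_i\subseteq r_j$ whenever $i\ne j$. In that case Lemma~\ref{L-trap} removes all the checks.

\begin{corollary}[compatible-parallel]\label{C-compat}
Assume {\upshape(\ref{Exp})}. For compatible relies and guarantees and arbitrary commands,
\[
\Par_i(\Rely r_i\wc\Guar g_i\wc c_i)~=~\Rely\Big(\bigcap_i r_i\Big)\wc\Par_i(\Guar g_i\wc c_i).
\]
\end{corollary}

For example, the right side of (\ref{intro}) equals $\Rely(r\cup(r_0\cap r_1))\wc((\Guar r_1\wc c)\parallel(\Guar r_0\wc d))$, whatever $c$ and $d$ are.

\section{Parallel introduction}\label{S-intro}

In this section neither (\ref{Exp}) nor (\ref{Inf}) is assumed unless stated.

\subsection{A necessary and sufficient condition}

\begin{theorem}[introduce-parallel-iff]\label{T-iff}
Let $n\ge2$, let the relies $r_i$ and guarantees $g_i$ be compatible, and let $r\subseteq\bigcap_i r_i$. For all commands $s,c_1,\dots,c_n$,
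\[
\Rely r\wc s\refsto\Par_i(\Rely r_i\wc\Guar g_i\wc c_i)
\quad\Longleftrightarrow\quad
\Rely r\wc s\refsto\Par_i(\Guar g_i\wc c_i).
\]
These refinements hold for all such choices of relations if and only if $s\refsto\Par_i c_i$. In particular, {\upshape(\ref{intro})} holds for all $r,r_0,r_1$ if and only if $c\wc d\refsto c\parallel d$.
\end{theorem}
\begin{proof}
For a relation $h$, put $x=\Rely h\parallel\Guar h$. Unfolding both iterations and applying (\ref{step}), (\ref{nil}) and (\ref{aczel}) gives
\[
x=\Nil\ch(\Pg\ch\epsilon(h))\Seq x\ch\epsilon(\bar h)\Seq\bot .
\]
By (\ref{induct}), $\Rely h\refsto x$. Hence $\Rely h\refsto\Rely h\parallel\Guar g$ whenever $g\subseteq h$.

Let $P$ and $Q$ be the first and second parallel compositions in the statement. By induction, (\ref{xpar}) extends to finite matrices: the weak conjunction of the parallel compositions of the columns is refined by the parallel composition of the weak conjunctions of the rows. Take rows $1,\dots,n$ and columns $0,\dots,n$, with entries
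\[
x_{i0}=\Guar g_i\wc c_i,\qquad x_{ii}=\Rely r_i,\qquad x_{ij}=\Guar g_i\quad(j\ne0,i).
\]
The rows give the branches of $P$, and column $0$ gives $Q$. By the first paragraph, column $j>0$ gives a refinement of $\Rely r_j$, and so of $\Rely r$. Since also $\Rely r_i\refsto\Chaos$, we obtain
\begin{equation}\label{sandwich}
\Rely r\wc Q~\refsto~P~\refsto~Q .
\end{equation}
The second refinement gives the forward implication. For the reverse one, weakly conjoin $\Rely r$ to both sides of $\Rely r\wc s\refsto Q$ and use the first.

If $s\refsto\Par_i c_i$, then $\Rely r\wc s\refsto s\refsto Q$, because $\Chaos\refsto\Guar g_i$. Conversely, take every relation to be $\univ$, so that all relies and guarantees are $\Chaos$.
\end{proof}

\subsection{Maximal classes of commands}

The criterion $c\wc d\refsto c\parallel d$ concerns a pair of commands, whereas (\ref{hyp}) concerns each command separately. To compare them, call a set of commands \emph{separable} if every two of its members, equal or not, satisfy the criterion. Call $e$ an \emph{envelope} if $\Chaos\refsto e\refsto\Skip$ and $e\parallel e=e$, and put
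\[
K(e)=\{c\mid c\wc e=c=c\parallel e\}.
\]

\begin{theorem}[separable-classes]\label{T-classes}
For each envelope $e$, $K(e)$ is a maximal separable set, and different envelopes give different sets. Every separable set of non-aborting commands, that is, of refinements of $\Chaos$, is contained in $K(e)$ for some envelope $e$.
\end{theorem}
\begin{proof}
For $c,d\in K(e)$, axiom (\ref{xpar}) gives
\[
c\wc d=(c\parallel e)\wc(e\parallel d)\refsto(c\wc e)\parallel(e\wc d)=c\parallel d .
\]
Every command satisfies $c\parallel e\refsto c\refsto c\wc e$, so $c\wc e\refsto c\parallel e$ forces $c\in K(e)$. As $e\in K(e)$, the set is maximal. If $K(e)=K(e')$, then $e=e\wc e'=e'$.

Given a separable set $K$ of refinements of $\Chaos$, put $e=\Skip\ch\Ch K$. For $c,d\in K$ we have $c\refsto c\wc d\refsto c\parallel d$. Therefore $c\parallel e=c$, and consequently $e\parallel e=e$. Finally $c\refsto c\wc e\refsto c\wc c=c$.
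\end{proof}

By (\ref{fin}), $\Term$ is an envelope, and (\ref{hyp}) defines $K(\Term)$. So (\ref{hyp}) cannot be weakened to another condition on single commands, although it is far from necessary. Indeed $\Chaos$ is also an envelope, by Lemma~\ref{L-half} and $\Chaos\refsto\Skip$, and $K(\Chaos)$ imposes no termination requirement.

Call a command $s$ \emph{label-blind} if $s\wc(x\parallel y)=(s\wc x)\parallel y$ for all commands $x,y$. Taking $x=y=\Chaos$ shows that label-blind commands lie in $K(\Chaos)$. In the trace models of Section~\ref{S-traces}, any specification that ignores who makes each step is label-blind. An example is ``the buffer is empty infinitely often''.

\subsection{The converse of parallel introduction}

\begin{lemma}[guar-par-guar]\label{L-guar}
Axiom {\upshape(\ref{Inf})} holds if and only if $\Guar g_1\parallel\Guar g_2=\Guar(g_1\cup g_2)$ for all $g_1,g_2$.
\end{lemma}
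\begin{proof}
For any steps $a,b$ and $z=a\parallel b$, we have $a^n\parallel b^\omega=z^n=a^\omega\parallel b^n$. So by (\ref{isolate}),
\begin{equation}\label{split}
a^\omega\parallel b^\omega=z^\star\ch(a^\infty\parallel b^\infty).
\end{equation}
Under (\ref{Inf}) this is $z^\omega$, which gives the guarantee law.

Conversely, assume that law. Let $a=\pi(g_1)\ch\epsilon(r_1)$, $b=\pi(g_2)\ch\epsilon(r_2)$ and $y=a^\infty\parallel b^\infty$. By Lemma~\ref{L-half} we need only show $y\refsto z^\infty$. Replacing $g_1$ by $g_1\cap r_2$ and $g_2$ by $g_2\cap r_1$ leaves $z$ unchanged and refines $y$, so assume $g_1\subseteq r_2$ and $g_2\subseteq r_1$.

Put $f=\Ch_n T_n(\epsilon(\overline{r_1\cap r_2}))$. By (\ref{decomp}),
\[
\Guar g_1=a^\omega\ch a^\star\Seq\epsilon(\bar r_1)\Seq\Guar g_1 .
\]
The second alternative, in parallel with $\Guar g_2$, refines $f$, because $\epsilon(\bar r_1)\parallel(\pi(g_2)\ch\En)=\epsilon(\bar r_1)$. Decomposing $\Guar g_2$ in the same way and using (\ref{split}), we obtain
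\[
y\ch z^\star\ch f~\refsto~\Guar g_1\parallel\Guar g_2~=~\Guar(g_1\cup g_2)~\refsto~z^\infty .
\]
Weakly conjoin $z^\infty$ to both ends. The right end is unchanged. On the left, $y\wc z^\infty$ refines $y$, since $\Chaos\refsto z^\infty$. Each alternative $z^n$ of $z^\star$, and each alternative of $f$, yields a command $z^n\Seq\top$, which refines $z^n\Seq y=y$. Hence $y\refsto z^\infty$.
\end{proof}

\begin{theorem}[lossless-parallel]\label{T-lossless}
Assume {\upshape(\ref{Exp})}. For compatible $r_1,r_2,g_1,g_2$ and label-blind $s_1,s_2$, consider the equation
\begin{multline*}
(\Rely r_1\wc\Guar g_1\wc e\wc s_1)\parallel(\Rely r_2\wc\Guar g_2\wc e\wc s_2)\\
=\Rely(r_1\cap r_2)\wc\Guar(g_1\cup g_2)\wc e\wc s_1\wc s_2 .
\end{multline*}
It always holds for $e=\Term$. All its instances with $e=\Chaos$ hold if and only if {\upshape(\ref{Inf})} holds.
\end{theorem}
\begin{proof}
By Corollary~\ref{C-compat} and label-blindness, the left side equals
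\[
\Rely(r_1\cap r_2)\wc s_1\wc s_2\wc\big((\Guar g_1\wc e)\parallel(\Guar g_2\wc e)\big).
\]
For $e=\Chaos$ apply Lemma~\ref{L-guar}; for the ``only if'' direction take $r_i=\univ$ and $s_i=\Chaos$. For $e=\Term$ put $u_i=\pi(g_i)\ch\En$ and $u=u_1\parallel u_2=u_1\ch u_2$. The two forms of (\ref{fin}) give $\Guar g_i\wc\Term=u_i^\star\Seq\Skip$ and
\[
u_1^\star\Seq\Skip\parallel u_2^\star\Seq\Skip
=u^\star\Seq(u_1^\star\ch u_2^\star)\Seq\Skip
=u^\star\Seq\Skip=\Guar(g_1\cup g_2)\wc\Term.\qedhere
\]
\end{proof}

\section{Interpretation over traces}\label{S-traces}

\subsection{The lattice of traces}

We use a simplified form of the model of Colvin, Hayes and Meinicke \cite{CHM}, with general labels. Fix a non-empty set $\Sigma$ of states and a partial commutative monoid $M$ of labels with identity $\epsilon$. \emph{Aczel's labels} are $M=\{\epsilon,\pi\}$ with $\pi\pi$ undefined. An abelian group of labels gives synchronisation in the style of SCCS \cite{Milner}.

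A \emph{run} is a finite or infinite sequence $\sigma_0m_0\sigma_1m_1\cdots$ of states and labels; a finite run ends in a state. Its transition at position $i$ is $(\sigma_i,m_i,\sigma_{i+1})$, and it is \emph{empty} if it has no transitions. A \emph{trace} is an infinite run, or a finite run with one of the statuses $\inc<\ok<\ab$ (incomplete, terminated, aborted). Put $x\preceq y$ if $x=y$ or one of the following holds.
\begin{enumerate}
\item[(a)] They have the same finite run, and the status of $x$ is below that of $y$.
\item[(b)] The run of $x$ is a proper prefix of that of $y$, and $x$ has status at most $\inc$.
\item[(c)] The run of $y$ is a proper prefix of that of $x$, and $y$ is aborted.
\end{enumerate}
A command is a down-closed set of traces that contains all empty incomplete traces, and $c\refsto d$ means $c\supseteq d$. Write $\dn X$ for the smallest command containing $X$. Tests are generated by sets of empty terminated traces, and atomic steps by sets of terminated traces of length one. The command $c\Seq d$ is generated by the traces of $c$ that are not terminated, together with the concatenations of a terminated trace of $c$ and a trace of $d$ starting in its last state.

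There are two partial products on traces. The product $x\odot y$ is defined when $x$ and $y$ have the same run, and has that run. The product $x\cdot y$ is defined when they have the same sequence of states and their labels can be multiplied position by position. In both, statuses multiply with $\ok$ neutral, $\ab$ absorbing and $\inc\inc=\inc$. For a set $R$ of pairs of infinite runs whose product is defined, put
\begin{align*}
c\wc d&=\dn\{x\odot y\mid x\in c,\ y\in d\},\\
c\parallel_R d&=\dn\{x\cdot y\mid x\in c,\ y\in d,\text{ and $(x,y)\in R$ if they are infinite}\}.
\end{align*}
The \emph{standard} operator takes $R$ to consist of all such pairs. With Aczel's labels it is Aczel's parallel composition.

As usual, $a^\omega$ consists of the traces with all transitions in $a$ that are infinite or have status at most $\ok$. If $c$ is a choice of sequences of $k\ge1$ steps, then $c^\infty$ has no aborted traces, and its infinite traces are the infinite concatenations of terminated traces of $c$. Axiom (\ref{Exp}) holds, as one sees by grouping the non-empty traces of a command by their first transition.

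\subsection{All parallel operators}

Call $R$ a \emph{schedule} if the following conditions hold.
\begin{enumerate}
\item[(R1)] $R$ is symmetric, and contains $(x,y)$ whenever $y$ has the states of $x$ and only $\epsilon$ labels.
\item[(R2)] If $x\cdot y$ is defined, deleting the first transitions of $x$ and $y$ does not affect whether $(x,y)\in R$.
\item[(R3)] $(x,y)\in R$ and $(x\cdot y,z)\in R$ if and only if $(y,z)\in R$ and $(x,y\cdot z)\in R$.
\end{enumerate}

\begin{theorem}[parallel-operators]\label{T-class}
The operators $\parallel$ that make the trace lattice a core algebra, and act on atomic steps by multiplication of labels, are exactly the operators $\parallel_R$ with $R$ a schedule. Different schedules give different operators.
\end{theorem}
\begin{proof}
Appendix~\ref{S-app} shows that every schedule gives a core algebra. Conversely, let $\parallel$ be such an operator.

We first show, by induction on $n$, that $c\parallel d$ has the same traces of length at most $n$ as the standard composition of $c$ and $d$. This assertion is preserved by non-empty choices and can be checked separately under $t$ and $\neg t$. So the reduction in Lemma~\ref{L-cases} applies. If an operand is $\bot$ or $\Nil$, the axioms dictate the result. Otherwise (\ref{step}) applies. It shows that the only traces of length $0$ are incomplete, and reduces the case $n>0$ to $n-1$.

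Let $R$ consist of the pairs of infinite runs with $x\cdot y\in\dn x\parallel\dn y$. For any traces $x,y$, the commands $\dn x\parallel\dn y$ and $\dn x\parallel_R\dn y$ have the same finite traces. Hence they have the same infinite traces lying below aborted ones. For any other infinite trace $w$ of either command, each finite prefix of $w$ is a product of prefixes of $x$ and $y$. Then $x$ and $y$ are infinite and $w=x\cdot y$, and $w$ belongs to each command exactly when $(x,y)\in R$. Thus the two commands are equal. Every command is the choice of the $\dn x$ over its traces $x$, so $\parallel$ is $\parallel_R$.

Commutativity and the identity law give (R1), axiom (\ref{step}) gives (R2), and associativity for $\dn x$, $\dn y$, $\dn z$ gives (R3). Finally, the definition of $R$ above recovers any schedule from its operator.
\end{proof}

With Aczel's labels, every schedule gives a model for Sections~\ref{S-move} and~\ref{S-intro}. A command whose membership does not depend on labels is label-blind (see Appendix~\ref{S-app}). The postcondition specification $[q]$ of \cite{HMWC} is $\Term\wc s_q$ for such a command $s_q$: remove from $\Chaos$ the terminated traces whose end states are not related by $q$. So Theorem~\ref{T-lossless} turns Jones's rule into an equality in all these models. If $g_1\subseteq r_2$ and $g_2\subseteq r_1$, then
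\begin{multline*}
(\Rely r_1\wc\Guar g_1\wc[q_1])\parallel(\Rely r_2\wc\Guar g_2\wc[q_2])\\
=\Rely(r_1\cap r_2)\wc\Guar(g_1\cup g_2)\wc[q_1\cap q_2].
\end{multline*}

\section{Independence and strength of the axioms}\label{S-indep}

\subsection{Synchronisation of infinite iterations}

Call an infinite run \emph{quiet} if all but finitely many of its labels are $\epsilon$. Let $R_{\min}$ consist of the pairs $(x,y)$ such that $x\cdot y$ is defined and $x$ or $y$ is quiet.

\begin{theorem}[infinite-sync-independent]\label{T-indep}
$R_{\min}$ is a schedule. Its operator violates {\upshape(\ref{Inf})} whenever $M\ne\{\epsilon\}$, except for Aczel's labels over a single state. Hence {\upshape(\ref{Inf})} is independent of the other axioms of \cite{HMWC}, even together with {\upshape(\ref{Exp})}. For Aczel steps over a single state, it follows from the other axioms.
\end{theorem}
\begin{proof}
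Conditions (R1) and (R2) are immediate. If $y$ is quiet, then $x\cdot y$ eventually agrees with $x$. So each side of (R3) says that $x\cdot y\cdot z$ is defined and at least two of $x,y,z$ are quiet.

If there are two states, or two labels other than $\epsilon$, some infinite run $w$ alternates between two different transitions $\tau_1,\tau_2$, neither labelled $\epsilon$. Let the step $a_i$ allow $\tau_i$ and all transitions labelled $\epsilon$. Then $w\in(a_1\parallel a_2)^\infty$. If $w=x\cdot y$ with $(x,y)\in R_{\min}$, then one of $x,y$ eventually agrees with $w$, and so lies in neither $a_1^\infty$ nor $a_2^\infty$. Thus (\ref{Inf}) fails.

Otherwise there is one state and $M=\{\epsilon,m\}$. If $mm$ is defined, let $a$ be the step labelled $m$. Then $(a\parallel a)^\infty$ has an infinite trace and $a^\infty\parallel_{R_{\min}}a^\infty$ has none. If $mm$ is undefined we have Aczel's labels. In any core algebra with Aczel steps over one state, the only guarantees are $\Skip$ and $\Chaos$. Since $\Chaos\parallel\Chaos=\Chaos$, Lemma~\ref{L-guar} gives (\ref{Inf}).
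\end{proof}

\begin{theorem}[many-parallel-operators]\label{T-many}
For Aczel's labels and any $\Sigma$, there are at least $2^{2^{\aleph_0}}$ schedules whose operators satisfy {\upshape(\ref{Inf})} but violate
\[
(\Pg\Seq\En)^\infty\parallel(\En\Seq\Pg)^\infty=\Pg^\infty .
\]
\end{theorem}
\begin{proof}
For a non-principal ultrafilter $U$ on $\mathbb N$, let
\[
I_U=\big\{A\subseteq\mathbb N\mid\{n\mid 2^n+k\in A\}\notin U\text{ for every }k\in\mathbb Z\big\}.
\]
This is a shift-invariant ideal containing the finite sets. When $x\cdot y$ is defined, put $(x,y)\in R_U$ if there is a relation $g$ such that, outside a set of positions in $I_U$, the program transitions of $x$ satisfy $g$ and those of $y$ satisfy $\bar g$.

Conditions (R1) and (R2) are clear. Each side of (R3) says that $x\cdot y\cdot z$ is defined and that $\Sigma\times\Sigma$ can be partitioned into three relations which, outside a set of positions in $I_U$, contain the program transitions of $x$, $y$ and $z$ respectively. So $R_U$ is a schedule.

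By Lemma~\ref{L-half} and (\ref{step}), to check (\ref{Inf}) it suffices to factorise each infinite $w\in(a\parallel b)^\infty$. Write $a=\pi(g_1)\ch\epsilon(r_1)$ and $b=\pi(g_2)\ch\epsilon(r_2)$. Assign the program transitions of $w$ that satisfy $g_1\cap r_2$ to $x$ and the others to $y$. By (\ref{aczel}), $x\in a^\infty$ and $y\in b^\infty$, and clearly $(x,y)\in R_U$.

Now fix a state $\sigma$. For $A\subseteq\mathbb N$ let $x_A$ be the run that stays in $\sigma$ and has label $\pi$ exactly at the positions in $A$. Then $(x_A,x_{\mathbb N\setminus A})\in R_U$ if and only if $A$ or its complement lies in $I_U$. Neither the even nor the odd numbers do, so the displayed equation fails. For $A=\{2^n\mid n\in S\}$, the complement is not in $I_U$ (take $k=1$). Also $A\in I_U$ if and only if $S\notin U$, because for $k\ne0$ only finitely many numbers $2^n+k$ are powers of two. Hence $R_U$ determines $U$. There are $2^{2^{\aleph_0}}$ non-principal ultrafilters on $\mathbb N$ \cite{Pospisil}.
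\end{proof}

\subsection{Two equations that determine parallel}

For a label $m$, let $\mathbf m$ be the step that allows all transitions labelled $m$.

\begin{theorem}[parallel-unique]\label{T-unique}
For Aczel's labels, an operator as in Theorem~\ref{T-class} is the standard one if and only if
\begin{align}
(\Al\Seq\En)^\infty\parallel(\En\Seq\Al)^\infty&=\Al^\infty,\label{E1}\\
(\Pg\Seq\Pg\ch\En\Seq\En)^\infty\parallel(\Al\Seq\En)^\infty&=(\Pg\Seq\Pg\ch\Al\Seq\En)^\infty.\label{E2}
\end{align}
For arbitrary $M$, it is the standard one if and only if $c^\infty\parallel d^\infty=(c\parallel d)^\infty$ for the two pairs
\[
(c,d)=(\Al\Seq\En\Seq\En,\ \En\Seq\Al\Seq\Al)
\quad\text{and}\quad
(c,d)=\Big(\Ch_{m\in M}\mathbf m\Seq\mathbf m\Seq\En,\ \Ch_{m\in M}\mathbf m\Seq\En\Seq\mathbf m\Big).
\]
\end{theorem}
\begin{proof}
The standard operator satisfies the equations, because traces can be factorised block by block. Conversely, suppose that $\parallel_R$ satisfies them. Let $k$ be the block length: $2$ in the first case and $3$ in the second.

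Call a bracketed product of infinite runs \emph{allowed} if each of its multiplications uses a pair in $R$. By (R1) and (R3), this does not depend on the order or bracketing of the factors. In particular, omitting factors from an allowed product leaves it allowed. For $0\le j<k$, let $w_j$ be obtained from the run $w$ by changing to $\epsilon$ every label at a position not congruent to $j$ modulo $k$.

\emph{Step 1: for every $w$, the product $w_0\cdots w_{k-1}$ is allowed.}
The run $w$ belongs to the right side of the first equation. Its only possible factorisation on the left is into $w_0$ and the product of the other $w_j$, so that pair lies in $R$. By (R2) the same holds with any residue in place of $0$. For $k=3$, apply this once more to $w_1\cdot w_2$.

\emph{Step 2: if $x=x_j$, $y=y_j$ and $x\cdot y$ is defined, then $(x,y)\in R$.}
By (R2) we may take $j=0$. We use the idle positions of each block to record the intended factorisation. Let $x'$ have the states of $x$, carry at position $ki+1$ the label that $x$ has at position $ki$, and have label $\epsilon$ elsewhere. If $k=3$, define $y'$ from $y$ in the same way using the positions $ki+2$. If $k=2$, let $y'$ have only $\epsilon$ labels.

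Suppose that $x$ and $y$ have labels $m$ and $n$ at the start of a block. The run $w=(x\cdot x')\cdot(y\cdot y')$ then has labels $(mn,m)$ in that block if $k=2$, and $(mn,m,n)$ if $k=3$. So $w$ belongs to the right side of the second equation. Each block determines $m$ and $n$; for $k=2$ this is because Aczel's labels are cancellative. The only possible factorisation of $w$ on the left is therefore $(x\cdot x',y\cdot y')$, and this pair lies in $R$. By Step~1, $(x,x')$ and $(y,y')$ lie in $R$ too. Thus the product of $x,x',y,y'$ is allowed, and omitting $x'$ and $y'$ gives $(x,y)\in R$.

\emph{Step 3: if $x\cdot y$ is defined, then $(x,y)\in R$.}
By Step~2 each $x_j\cdot y_j$ is allowed, and it equals $(x\cdot y)_j$. By Step~1 the product of these $k$ runs is allowed. Rearranging it as $(x_0\cdots x_{k-1})\cdot(y_0\cdots y_{k-1})$ gives $(x,y)\in R$.
\end{proof}

Equations (\ref{E1}) and (\ref{E2}) are instances of $c^\infty\parallel d^\infty=(c\parallel d)^\infty$ with blocks of length two. By Theorem~\ref{T-many}, all the instances with blocks of length one together do not suffice.

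\subsection{Expanded forms}\label{S-five}

\begin{theorem}[expanded-form-needed]\label{T-exp}
There is a core algebra with Aczel steps that satisfies {\upshape(\ref{Inf})} and in which the equality of Corollary~\ref{C-compat}, and hence that of Theorem~\ref{T-exact}, fails.
\end{theorem}
\begin{proof}
In the standard model with Aczel's labels, allow non-empty finite runs two \emph{extra} statuses $\mathsf s$ and $\mathsf f$. Order the statuses by $\mathsf s<\inc<\ok<\ab$ and $\mathsf s<\mathsf f<\ab$. If $p$ or $q$ is extra, let $p\odot q$ be $\mathsf f$ when $p$ or $q$ lies in $\{\mathsf f,\ab\}$, and $\mathsf s$ otherwise. If exactly one of them is extra, let $p\cdot q$ be that one; if both are, let $p\cdot q=\mathsf s$. All other definitions are unchanged. Appendix~\ref{S-app} verifies the axioms.

Let $j$ be generated by one environment transition with status $\mathsf s$. Take $r_1=g_1=g_2=\emptyset$, $r_2=\univ$, $c_1=\Skip$ and $c_2=j$. The left side of the equality is $(\Rely\emptyset\wc\Skip)\parallel j=j$. The right side is $\Rely\emptyset\wc j$, which contains the same transition with status $\ab\odot\mathsf s=\mathsf f$. That trace is not in $j$.
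\end{proof}

\section{Related Work}\label{S-related}

The parallel rule is due to Jones \cite{Jones}. Its algebraic derivation by interchanging weak conjunction with parallel goes back to Hayes \cite{Hayes16} and is the method of \cite{HMWC}. The first refinement in (\ref{sandwich}) follows that method, and we claim no novelty for its two-thread case, for which see also \cite{HMM}. Theorem~\ref{T-iff} adds the exact criterion and avoids (\ref{Inf}). The view of parallel composition as conjunction of specifications, which Theorem~\ref{T-lossless} makes exact in this algebra, was developed in temporal logic by Abadi and Lamport \cite{AL}.

Expanded forms, and their use in inductions on the number of steps, come from Meinicke and Hayes \cite{MH24}, who distribute relies and guarantees over sequential composition. Hayes and Meinicke \cite{HM26} distribute $x^\omega$ over parallel when $x=a\ch b\Seq\bot$ satisfies $x=x\parallel x$. This covers guarantees and (\ref{known}), but excludes non-trivial relies. Theorem~\ref{T-exact} supplies the law for relies and allows them to differ between branches. Together with their law for guarantees, Corollary~\ref{C-compat} gives (\ref{known}) as the case in which both branches have the same conditions.

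Axiom (\ref{Inf}) is retained in later presentations of the algebra \cite{HM18,HME}. For Synchronous Kleene Algebra, Wagemaker et al.\ \cite{Wagemaker} found a countermodel to completeness that exploits a missing interaction between synchronous product and finite iteration. The operators of Theorem~\ref{T-class}, by contrast, all agree on finite traces. They differ only in which infinite runs can be composed.

\section{Conclusion}

With expanded forms, relies can be moved out of any finite parallel composition by an equality. The original axioms do not yield that equality, but they do determine exactly when parallel introduction is valid, and termination is not required. The axiom on infinite iterations is not needed for parallel introduction. It is independent of the other axioms, and it expresses the converse law for non-terminating specifications.

Theorem~\ref{T-unique} characterises parallel composition on the full lattice of traces. We do not claim that its two equations make the abstract algebra complete. The proofs in this paper have not been mechanised.

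\appendix
\section{Verification of the models}\label{S-app}

We treat the models of Sections~\ref{S-traces} and~\ref{S-five} together. Fix a schedule $R$, restrict the product $\cdot$ of infinite runs to $R$, and let $*$ be either $\cdot$ or $\odot$.

\paragraph{Statuses}
Both products of statuses are commutative with identity $\ok$. They are monotone, as one checks on the covering pairs of the order. They are also associative. An iterated $\cdot$-product equals its extra factor if it has exactly one, and equals $\mathsf s$ if it has several. An iterated $\odot$-product with an extra factor equals $\mathsf f$ exactly when some factor is $\mathsf f$ or $\ab$. A product is $\ok$ only if both factors are, and $p*\inc=p$ for every $p\ne\ok$. Also $p\odot q\le p$ or $p\odot q\le q$. Finally,
\begin{equation}\label{status}
(p_0\odot p_1)\cdot(q_0\odot q_1)\le(p_0\cdot q_0)\odot(p_1\cdot q_1).
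\end{equation}
Without extra statuses this is an equality. If both brackets on the left are extra, the left side is the least status. If only the first is, the left side is $p_0\odot p_1$, and $p_i\cdot q_i=p_i$ whenever $p_i\in\{\mathsf s,\mathsf f,\ab\}$. The right side is then extra, and is $\mathsf f$ whenever the left side is. The remaining case is symmetric.

\paragraph{Sequential axioms}
Non-empty choices are unions and joins are intersections, so the lattice is complete and distributive. The unit, annihilation and distribution laws for ``$\Seq$'' follow directly from its definition. Concatenation is monotone in its second argument. A terminated trace of $c\Seq d$ is a generator or lies below an aborted generator, and every other trace of $c\Seq d$ lies below a generator that is not terminated. Hence both bracketings of $c\Seq d\Seq e$ are generated by the traces of $c$ that are not terminated, the traces $uy$ with $y\in d$ not terminated, and the traces $uvz$ with $z\in e$. Here $u\in c$ and $v\in d$ are terminated.

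A prefixed test restricts the initial state. The non-empty traces of $a\Seq c$ are those formed by a transition of $a$ followed by a trace of $c$, together with those obtained by lowering their status. These descriptions give the axioms on tests and steps in Section~\ref{S-seq}, and also (\ref{test}). They give as well the axioms of \cite{HMWC} that tests restrict the domains of steps and are established by their ranges.

\paragraph{A closure property}
Call a set of traces \emph{prefix-closed} if it contains all empty incomplete traces and, with each trace, every finite prefix of its run (proper or not) with status $\inc$. If $X$ and $Z$ are prefix-closed, so is $X*Z$, and
\begin{equation}\label{lift}
\dn((\dn X)*Z)=\dn(X*Z).
\end{equation}
Indeed, let $p\preceq x\in X$ and $z\in Z$, with $p*z$ defined. If $p=x$ or case (a) applies, then $p*z\preceq x*z$. Case (b) reduces to this on replacing $x$ by a prefix. In case (c), $p*z$ lies below the aborted trace $x*z'$, where $z'$ is the incomplete prefix of $z$ with the length of $x$.

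\paragraph{Synchronisation axioms}
By (\ref{lift}), nested synchronisations are generated by the corresponding nested products of traces. Commutativity and associativity therefore follow from (R1) and (R3), and (\ref{xpar}) follows from (\ref{status}). For the same reason, a command $s$ whose membership ignores labels is label-blind: relabelling the trace taken from $s$ matches the generators of $s\wc(x\parallel y)$ with those of $(s\wc x)\parallel y$.

Distribution over non-empty choices is immediate. The identity laws follow from (R1) and the neutrality of $\ok$. Idempotence of $\wc$ holds because $x\odot x=x$ and $x\odot y$ lies below $x$ or $y$. Abort strictness holds because $\ab*\inc=\ab$ and every command contains the empty incomplete traces. The laws for single steps and (\ref{nil}) are direct, and (\ref{step}) follows from the description of $a\Seq c$ and (R2).

For (\ref{xseq}) we show that the left side contains each generator of the right side. A trace of $c_0\otimes d_0$ that is not terminated, or that lies below an aborted trace of it, lies below a product $x*y$ with $x\in c_0$, $y\in d_0$ and neither factor terminated: change any status $\ok$ to $\inc$. These factors belong to $c_0\Seq c_1$ and $d_0\Seq d_1$. This also accounts for all continuations of traces below an aborted one. Every remaining generator lies below a concatenation $(x*y)(x'*y')$, with $x\in c_0$ and $y\in d_0$ terminated, $x'\in c_1$ and $y'\in d_1$. By (R2), this concatenation is the product $(xx')*(yy')$.

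Finally, for the standard schedule (\ref{Inf}) holds in both models, since an infinite run of $(a\parallel b)^\infty$ can be factorised transition by transition.

\end{document}
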